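\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HF}{{\rm HF}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[Excess charge for arbitrary nuclear charge]{Excess charge in pseudo-relativistic Hartree-Fock theory for arbitrary nuclear charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the excess charge of pseudo-relativistic Hartree-Fock atoms and molecules is bounded independently of the total nuclear charge $Z$, with no restriction on $Z\alpha$. The nuclear charge may be extended and arbitrarily supercritical. We assume $\max\{q,2\}\alpha\le 1/68$, where $q$ is the number of spin states; this includes the physical case. The assumption is optimal up to a constant: if $q\alpha$ is large, the excess charge can be proportional to $Z$.
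\end{abstract}

\subjclass[2020]{81V45, 81V55, 35Q40}
\maketitle
\tableofcontents

\section{Introduction}

According to the ionization conjecture, the number $N$ of electrons bound by a nucleus of charge $Z$ exceeds $Z$ by at most a universal constant. Lieb \cite{L} proved $N<2Z+1$. For non-relativistic electrons the conjecture was established in Hartree-Fock theory by Solovej \cite{Sol}, and for the many-body Schr\"odinger operator, molecules included, in the recent preprint \cite{O}.

Less is known in the relativistic case. Dall'Acqua and Solovej \cite{DS} proved $N\le Z+Q(\kappa)$ in pseudo-relativistic Hartree-Fock theory, for a point nucleus with $Z\alpha=\kappa<2/\pi$. Here $\alpha$ is the fine structure constant. Benguria and Siedentop \cite{BS} obtained a small explicit bound in the Engel-Dreizler density functional model, for nuclear charges with $\alpha^3Z^2\le1/137$. For the many-body pseudo-relativistic atom see \cite{N} and the account in \cite{BS}. All these results limit the nuclear charge in terms of $\alpha$, so that $Z$ can tend to infinity only if $\alpha$ tends to zero. At the physical value of $\alpha$ the theorem of \cite{DS} concerns $Z\le87$.

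The threshold $2/\pi$ comes from the point nucleus. With an extended nucleus the model makes sense for every $Z$, and one can ask for a bound on $N-Z$ as $Z\to\infty$ with $\alpha$ fixed. The purpose of this paper is to prove such a bound.

We set $\hbar$ and the mass and charge of the electron equal to one, and consider
\begin{equation}\label{ham}
H=\sum_{i=1}^N\big(T_{\alpha,i}-V(x_i)\big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad
T_\alpha=\alpha^{-1}\big(\sqrt{-\Delta+\alpha^{-2}}-\alpha^{-1}\big),
\end{equation}
on $\wedge_{i=1}^NL^2(\R^3;\C^q)$. The nuclear charge is a compactly supported measure $\nu\ge0$ of total mass $Z>0$, and $V=\nu*|x|^{-1}$. We ask only that $\nu$ be \emph{admissible} (Definition~\ref{adm}), a qualitative condition which serves to define the energy. Every $\nu$ with bounded potential is admissible, whatever its total charge. So is every finite family of point charges $z_j\le2/(\pi\alpha)$. Our main result is the following.

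\begin{theorem}\label{charge}
Assume that
\begin{equation}\label{hyp}
\max\{q,2\}\,\alpha\le\tfrac1{68}.
\end{equation}
Let $\nu$ be admissible and supported in a union of $M$ closed balls with centers $R_j$ and radii $\ell_j\ge0$. If a Hartree-Fock minimizer with $N$ electrons exists, then
\[
N\le Z+Cq\sum_{j=1}^M(1+q\ell_j),
\]
where $C$ is a universal constant.
\end{theorem}

Condition \eqref{hyp} holds for $q=2$ and $\alpha=1/137$. It does not involve $Z$, and it has the same form as the condition $q\alpha\le1/47$ of Lieb and Yau \cite{LY} for the stability of relativistic matter. Theorem~\ref{largealpha} shows that a condition of this form is necessary.

\subsection{Notation}

We write $p=-i\nabla$, and $(\cdot,\cdot)$ for the scalar product in $L^2$. For matrices, $\langle A,B\rangle=\operatorname{Re}\Tr A^*B$ and $|A|^2=\langle A,A\rangle$. We put $D(\rho)=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}$ and $t_+=\max\{t,0\}$. Unless otherwise stated, $C$ and $c$ denote positive universal constants, which may change from line to line.

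\begin{definition}\label{adm}
The measure $\nu$ is admissible if $T_\alpha-V\ge c_\nu|p|^{1/2}-C_\nu$ on $C_0^\infty(\R^3)$ for some $c_\nu,C_\nu>0$, which may depend on $\nu$ and $\alpha$. We then denote by $\mathcal Q$ the form domain of the Friedrichs extension of $T_\alpha-V$.
\end{definition}

By Sobolev's inequality, $\mathcal Q\subset L^2\cap L^{12/5}$. The numbers $c_\nu$ and $C_\nu$ enter none of our bounds. Point charges $z_j\le2/(\pi\alpha)$ at distinct positions are admissible. This follows by a smooth localization from the inequality $|p|-\frac2\pi|x|^{-1}\ge c|p|^{1/2}-C$ of \cite{SSS}; see also \cite{F}.

\subsection{Hartree-Fock theory}

Let $u_1,\dots,u_N\in\mathcal Q\otimes\C^q$ be orthonormal and let $\gamma$ be the projection onto their span. We regard $\gamma(x,y)$ as a $q\times q$ matrix and put $\rho_\gamma(x)=\Tr\gamma(x,x)$. The expectation of \eqref{ham} in the Slater determinant of the $u_i$ is
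\[
\mathcal E^\HF(\gamma)=\Tr[(T_\alpha-V)\gamma]+\frac12\iint\frac{\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2}{|x-y|}\,dx\,dy .
\]
The integrand is non-negative, and it is integrable by the Hardy-Littlewood-Sobolev inequality. We denote the infimum over all such $\gamma$ by $E^\HF(N)$, and the density of a minimizer by $\rho^\HF$. The mean field operator is
\[
h_\gamma=T_\alpha-V+\rho_\gamma*|x|^{-1}-\mathcal K_\gamma,
\]
where $\mathcal K_\gamma\ge0$ has the kernel $\gamma(x,y)|x-y|^{-1}$. The next lemma is standard, see \cite{LS,DSS}.

\begin{lemma}\label{euler}
The energy $E^\HF(N)$ is non-increasing in $N$. The orbitals of a minimizer $\gamma$ can be chosen so that $h_\gamma u_i=\eps_iu_i$ with $\eps_1\le\dots\le\eps_N\le0$. Moreover $h_\gamma\ge\eps_N$ on their orthogonal complement, and $E^\HF(N-1)-E^\HF(N)\le|\eps_N|$.
\end{lemma}

\begin{proof}
The equations are the first order conditions. Let $\xi$ be normalized and orthogonal to the orbitals. Adding $\xi$ changes the energy by $(\xi,h_\gamma\xi)$. Removing $u_N$ changes it by $-\eps_N$. Doing both changes it by at most $(\xi,h_\gamma\xi)-\eps_N$, since the pair interaction is non-negative. Finally, for any $\gamma$ of rank $N$, choosing $\xi$ in a dilate of a fixed $(N+1)$-dimensional subspace of $C_0^\infty$ makes $(\xi,h_\gamma\xi)$ smaller than any given positive number. This gives $\eps_N\le0$ and the monotonicity.
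\end{proof}

\subsection{Construction and main results}

The proofs in \cite{Sol,DS} compare the minimizer with Thomas-Fermi theory, starting at the nucleus and moving outwards. Since we know nothing about $\nu$, we proceed differently. Following Lieb \cite{L}, we multiply the Euler-Lagrange equations by a weight $w\ge0$, but we let $w$ depend on the density. Suppose that
\[
G:=1-(w\rho^\HF)*|x|^{-1}\ge0 .
\]
Then $\int w\rho^\HF V=\int(1-G)\,d\nu\le Z$, and the nuclei drop out. What remains is that $N-Z$ is at most $\int G\rho^\HF$, minus the weighted kinetic energy, plus the weighted exchange energy. At high density we take $w$ proportional to $G\cdot(\rho^\HF)^{-1/3}$. For this weight the kinetic energy dominates the two other terms, even when the electrons are ultra-relativistic. This leads to the main technical estimate of the paper.

\begin{theorem}\label{mainesti}
Assume \eqref{hyp} and let $\nu$ be admissible. For every minimizer and every real Lipschitz function $\zeta$ which equals $1$ outside a compact set,
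\[
N-Z\le C\int_{\R^3}\big(q^2|\nabla\zeta|^2+\zeta^2\rho^\HF\big).
\]
\end{theorem}

It remains to count the electrons far from the nuclei.

\begin{theorem}\label{exterior}
Under the assumptions of Theorem~\ref{charge}, put $r_j=\ell_j+4/q$ and $\phi(x)=\sum_jr_j|x-R_j|^{-1}$. Then $\int_{\{\phi\le1/24\}}\rho^\HF\le Cq^2\sum_jr_j$.
\end{theorem}

The next two results follow from the same estimates. The first contains \cite[Theorem~1.1]{DS}.

\begin{theorem}[Point nuclei]\label{point}
Let $\alpha>0$ and $q\ge1$ be arbitrary, and let $\nu$ consist of $M$ point charges $z_j\le2/(\pi\alpha)$ at distinct positions. If a minimizer with $N$ electrons exists, then $N\le Z+CqM$.
\end{theorem}

\begin{theorem}[Ionization energy]\label{ion}
Assume \eqref{hyp} and let $\nu$ be admissible. If $N\ge Z$ and a minimizer with $N$ electrons exists, then $0\le E^\HF(N-1)-E^\HF(N)\le Cq^2$.
\end{theorem}

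One might hope that Theorem~\ref{charge} holds for all $\alpha$ and $q$, with a constant depending on them. This is false.

\begin{theorem}[Failure at large coupling]\label{largealpha}
There is a universal constant $C_0$ with the following property. If $\alpha>2/\pi$ or $q\alpha\ge C_0$, then there are $\eta>0$ and smooth nuclear densities in the unit ball, of arbitrarily large total charge $Z$, for which a minimizer exists with $N>(1+\eta)Z$.
\end{theorem}

We do not determine the critical coupling, which lies between \eqref{hyp} and the range of Theorem~\ref{largealpha}. The constant $C$ produced by our proof is very large, and we do not compute it. Our results concern Hartree-Fock theory only.

Several ingredients are taken from earlier work. A comparison of the potential with the power $2/3$ of the density underlies the bound of Benguria and Lieb \cite{BL} in Thomas-Fermi-von Weizs\"acker theory. The exterior estimate is a variant of Lieb's argument with a screened potential, as in \cite{Sol,DS}. We localize $T_\alpha$ by an extension to a half space, as in \cite{CS}. In Lemma~\ref{grad} an obstacle problem plays the role of a Calder\'on-Zygmund decomposition; such decompositions are used for weak type estimates in \cite{SS}.

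\section{Prerequisites}

\subsection{Rescaling}\label{rescale}

Let $\gamma$ be a minimizer, with orbitals as in Lemma~\ref{euler}. We measure lengths in units of $1/q$, charges in units of $q$ and energies in units of $q^2$. Thus we define the $q\times N$ matrix
\[
u(x)=q^{-2}\big(u_i(x/q,\sigma)\big)_{\sigma,i},
\]
and we replace $\nu$ by $1/q$ times its image under $x\mapsto qx$. The centers $R_j$ and radii $r_j$ are multiplied by $q$, so that $r_j\ge4$. Until the end of Section~\ref{secext} all symbols refer to the rescaled objects. We put
\begin{gather*}
m=(q\alpha)^{-1},\qquad T=T_{q\alpha}=m\big(\sqrt{p^2+m^2}-m\big),\\
\mu=-q^{-2}\eps_N\ge0,\qquad e=q^{-2}\operatorname{diag}(\eps_N-\eps_i)\ge0,\\
\rho=|u|^2,\quad \tau=|ue^{1/2}|^2,\quad W=V-\rho*|x|^{-1}-\mu,\quad X(x)=\int\frac{|u(x)u(y)^*|^2}{|x-y|}\,dy .
\end{gather*}
Then $\int\rho=N/q$ and $\nu(\R^3)=Z/q$. The Euler-Lagrange equations read, in the sense of distributions,
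\begin{equation}\label{EL}
Tu+ue=Wu+\int\frac{u(x)u(y)^*u(y)}{|x-y|}\,dy .
\end{equation}
By Lemma~\ref{euler}, $h_\gamma-\eps_N\ge-\sum_i(\eps_N-\eps_i)|u_i\rangle\langle u_i|$. Dropping $\mathcal K_\gamma$ and averaging over the spin, we get for scalar $\xi\in C_0^\infty$
\begin{equation}\label{aufbau}
(\xi,(W-T)\xi)\le\Big|\int\bar\xi\,u\,e^{1/2}\Big|^2 .
\end{equation}

\textit{The Pauli principle.} We call a $q\times N$ matrix function $u$ \emph{fermionic} if $\int u^*u\le q^{-1}$, and \emph{smooth} if it lies in every Sobolev space $H^n$. The minimizer is fermionic, and this property is preserved by scalar contractions on $L^2(\R^3)$. For fermionic $u$, scalar $\xi$ and a $q\times N$ matrix $A$ we have
\begin{equation}\label{pauli}
\Big|\int\bar\xi u\Big|\le\|\xi\|_2,\qquad\int|Au(y)^*|^2\,dy\le q^{-1}|A|^2 .
\end{equation}
The first bound is Bessel's inequality for each row. The Lieb-Thirring inequality \cite{LT}, $\Tr[-\Delta\gamma]\ge cq^{-2/3}\int\rho_\gamma^{5/3}$ for $0\le\gamma\le1$, takes the form
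\begin{equation}\label{LT}
\int|\nabla u|^2\ge c\int|u|^{10/3}.
\end{equation}

\textit{Regularization.} Let $u$ be the minimizer and $u_\eps=j_\eps*u$, where $j_\eps$ is a standard radial mollifier. Then $u_\eps$ is smooth and fermionic. Let $\rho_\eps,\tau_\eps,W_\eps,X_\eps$ be formed from $u_\eps$. The following lemma is proved in Appendix~\ref{tech}.

\begin{lemma}\label{moll}
Let $\mathcal R_\eps=\langle u_\eps,Tu_\eps\rangle+\tau_\eps-W_\eps\rho_\eps-X_\eps$. As $\eps\to0$,
\[
\int(1+\rho_\eps)^{-1/3}|\mathcal R_\eps|\to0\qquad\text{and}\qquad\int(1+V)^{-1}|\mathcal R_\eps|\to0 .
\]
In particular, if $w(1+V)$ is bounded, then $\int w\langle u_\eps,Tu_\eps\rangle\to\int w(W\rho+X-\tau)$.
\end{lemma}

\subsection{Localization of the kinetic energy}\label{extension}

For $s\ge0$ we put
\[
U(x,s)=(e^{-sT/m}u)(x),\qquad d\lambda=2me^{-2ms}\,ds,\qquad\bar\rho(x)=\int_0^\infty|U(x,s)|^2\,d\lambda .
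\]
Note that $\lambda$ is a probability measure. We write $\nabla$ for the gradient in $x$ and $\bn=(\nabla,\partial_s)$. Since $p^2=(T/m)^2+2T$, we have $\bn\cdot(e^{-2ms}\bn U)=0$. Hence, for smooth $u$ and $\Phi\in H^1(dx\,d\lambda)$,
\begin{align}
\int\langle\Phi(\cdot,0),Tu\rangle&=\frac12\iint\langle\bn\Phi,\bn U\rangle\,dx\,d\lambda,\label{ext}\\
\big(\Phi(\cdot,0),T\Phi(\cdot,0)\big)&\le\frac12\iint|\bn\Phi|^2\,dx\,d\lambda .\label{trace}
\end{align}
The second formula is Dirichlet's principle. Taking $\Phi=\chi^2U$ with a real cut-off function $\chi(x)$, we find
\begin{equation}\label{IMS}
\int\chi^2\langle u,Tu\rangle=\mathcal T(\chi)-\frac12\int|\nabla\chi|^2\bar\rho,\qquad\mathcal T(\chi):=\frac12\iint|\bn(\chi U)|^2\,dx\,d\lambda .
\end{equation}
If $u$ is fermionic, so is $U(\cdot,s)$. Moreover \eqref{pauli} and $T/m\ge|p|-m$ give
\begin{equation}\label{Ubound}
|U(x,s)|^2\le\frac{e^{2ms}}{(2\pi)^3}\int e^{-2s|p|}\,dp=e^{2ms}\Big(\frac bs\Big)^3,\qquad b:=(8\pi^2)^{-1/3}.
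\end{equation}

\begin{lemma}[Exchange]\label{exch}
Assume $\alpha\le1/136$ and put $\theta=0.012$. Let $u$ be fermionic, let $\chi$ be bounded and real, and let $\Phi\in H^1(dx\,d\lambda)$ satisfy $\Phi(\cdot,0)=\chi u$. Then
\[
\int\chi^2X\le\frac\theta2\iint|\bn\Phi|^2\,dx\,d\lambda+C\int\chi^2\rho .
\]
\end{lemma}

\begin{proof}
Kato's inequality states that $|x-y|^{-1}\le\frac\pi2|p|$, and the constant is sharp \cite{H}. We apply it to $x\mapsto\chi(x)u(x)u(y)^*$ and integrate over $y$. By \eqref{pauli} this gives $\int\chi^2X\le\frac\pi{2q}(\chi u,|p|\chi u)$. Now $|p|\le T/m+\sqrt{2T}$ and $1/(qm)=\alpha$, so that $|p|/q\le(\alpha+\delta)T+1/(2\delta)$ for all $\delta>0$. For $\delta=2\cdot10^{-4}$ we have $\frac\pi2(\alpha+\delta)\le\theta$, and \eqref{trace} finishes the proof.
\end{proof}

\begin{lemma}[Weighted Lieb-Thirring inequality]\label{wLT}
If $u$ is smooth and fermionic and $\chi\ge0$ is bounded and Lipschitz, then
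\[
\int\chi^2|u|^{10/3}\le C\int\big(\chi^2|\nabla u|^2+|\nabla\chi|^2|u|^2\big).
\]
\end{lemma}

\begin{proof}
For $t>0$, inequality \eqref{LT} applied to $\min\{1,(\chi/t-1)_+\}u$ gives
\[
c\int_{\{\chi\ge2t\}}|u|^{10/3}\le\int_{\{\chi>t\}}|\nabla u|^2+t^{-2}\int_{\{t<\chi<2t\}}|\nabla\chi|^2|u|^2 .
\]
We multiply by $t$ and integrate over $t>0$.
\end{proof}

\subsection{The scattering solution}

Let $k\ge0$ be such that $k^2$ is smooth, integrable and vanishes at infinity. Let $G$ minimize $\int(|\nabla\zeta|^2+k^2\zeta^2)$ among all $\zeta$ with $1-\zeta\in\dot H^1(\R^3)$. Then $G$ is smooth with bounded gradient, $0<G\le1$, $G\to1$ at infinity, and
\begin{equation}\label{scatt}
\Delta G=k^2G,\qquad1-G=(k^2G)*\frac1{4\pi|x|},\qquad\int k^2G=\int\big(|\nabla G|^2+k^2G^2\big).
\end{equation}
The last identity follows by testing the equation with $1-G$.

Our weight will contain the factor $G$, so we have to control $g:=|\nabla G|/G$. There is no pointwise bound of $g$ in terms of $k$, but there is one on average with respect to $G\,dx$. We put
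\[
\Xi(r)=\min\{r^4,mr^3\},\qquad c_0=(1+\sqrt2)^2 .
\]

\begin{lemma}\label{grad}
We have
\[
\Big(\int Gg^3\Big)^{2/3}\le3c_0\Big(\int Gk^3\Big)^{2/3}\qquad\text{and}\qquad\int G\,\Xi(g)\le C\int G\,\Xi(k).
\]
\end{lemma}

\begin{proof}
\textit{Step I.} Let $t>0$, and let $\hat G\in W^{2,4}_{\rm loc}$ be positive and bounded with $0\le\Delta\hat G\le t\hat G$. We claim that $|\nabla\hat G|^2\le c_0t\,\hat G^2$.

By scaling we may take $t=1$. Fix $x$, and let $\hat G(x;r)$ be the mean over the sphere of radius $r$ around $x$. From $\partial_r^2(r\hat G(x;r))\le r\hat G(x;r)$ we get
\[
\hat G(x;r)\le\hat G(x)\frac{\sinh r}r\le\hat G(x)e^r.
\]
Write $\hat G=Y*\sigma$ with $Y=e^{-r}/(4\pi r)$ and $\sigma=\hat G-\Delta\hat G$, so that $0\le\sigma\le\hat G$. For every $R>0$ we have $|\nabla Y|\le(1+R^{-1})Y+(r^{-1}-R^{-1})_+Y$. Therefore
\[
|\nabla\hat G(x)|\le\Big(1+\frac1R\Big)\hat G(x)+\int_0^R\Big(1-\frac rR\Big)e^{-r}\hat G(x;r)\,dr\le\Big(1+\frac1R+\frac R2\Big)\hat G(x).
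\]
The choice $R=\sqrt2$ proves the claim.

\textit{Step II.} For each $t>0$ we construct a set $\Omega_t$ such that
\begin{equation}\label{CZ}
t\int_{\Omega_t}G=\int_{\Omega_t}k^2G\qquad\text{and}\qquad g^2\le c_0t\ \text{ outside }\Omega_t .
\end{equation}
The function $(t-k^2)G$ is bounded, and it exceeds a positive constant outside a compact set. Hence $\int(\frac12|\nabla v|^2+(t-k^2)Gv)$ has a minimizer $v$ among the non-negative functions in $\dot H^1\cap L^1$. Put $\Omega_t=\{v>0\}$. By the regularity theory for the obstacle problem \cite[Ch.~IV]{KS}, $v\in W^{2,4}_{\rm loc}\subset C^1$,
\[
\Delta v=(t-k^2)G\,1_{\Omega_t},\qquad\text{and}\qquad k^2\le t\ \text{ a.e.\ outside }\Omega_t .
\]
Since $v\in L^1$, testing the equation with a dilated cut-off function gives the identity in \eqref{CZ}. Also $v$ is bounded, being integrable with bounded Laplacian.

The function $\hat G=G+v$ satisfies $\Delta\hat G=tG$ in $\Omega_t$ and $\Delta\hat G=k^2G$ outside, so Step~I applies to it. Outside $\Omega_t$ we have $v=0$ and $\nabla v=0$. This proves \eqref{CZ}.

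\textit{Step III.} Let $^*$ denote the decreasing rearrangement with respect to the measure $G\,dx$, and put $K(r)=r^{-1}\int_0^r(k^2)^*$. If $t>K(r)$, then the measure of $\Omega_t$ is less than $r$, by \eqref{CZ}. Hence $(g^2)^*\le c_0K$. Hardy's inequality $\|K\|_{3/2}\le3\|(k^2)^*\|_{3/2}$ gives the first estimate.

The identity in \eqref{CZ} also implies $\int_{\Omega_t}G\le\frac2t\int_{\{k^2>t/2\}}k^2G$. As $\frac d{dt}\Xi(\sqrt t)\le2\min\{t,m\sqrt t\}$, the layer cake formula yields
\[
\int G\,\Xi(g)\le4c_0^2\int k^2G\int_0^{2k^2}\min\{1,mt^{-1/2}\}\,dt\,dx\le C\int G\,\Xi(k).\qedhere
\]
\end{proof}

\section{Near the nuclei}

In this section we construct the weight and prove the estimate behind Theorem~\ref{mainesti}. We assume \eqref{hyp}, so that $m\ge68$ and $\alpha\le1/136$. The following one-dimensional lemma, proved in Appendix~\ref{tech}, turns \eqref{Ubound} into a lower bound on the kinetic energy at each point.

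\begin{lemma}\label{oned}
Let $f\ge0$ be bounded and Lipschitz on $[0,\infty)$, with $e^{-ms}f(s)\le b/s$. Put
\[
F=\sup_{s\ge0}e^{-ms}f(s),\qquad\bar f^2=\int f^2\,d\lambda,\qquad E=\int(f'^2+f^4)\,d\lambda .
\]
Then
\begin{equation}\label{oned1}
\bar f^2\le4mbF,\qquad\int f'^2\,d\lambda\ge\frac{mF^3}{3b}-2m^2f(0)^2 .
\end{equation}
Moreover, for all $r,\delta>0$,
\begin{equation}\label{oned2}
\Xi(f(0))\le16E,\qquad r^2\bar f^2\le\delta E+C_\delta\,\Xi(r),
\end{equation}
where $C_\delta$ depends only on $\delta$.
\end{lemma}

\begin{proposition}\label{mult}
There are a universal constant $B$ and a number $a=a(m)\in(0,1]$ with the following property. Let $u$ be smooth and fermionic. Let $G$ be the scattering solution for $k^2=a\rho(1+\rho)^{-1/3}$, and put $w=\frac a{4\pi}G(1+\rho)^{-1/3}$. Then
\[
\int w\big(\langle u,Tu\rangle-X\big)\ge\int G\rho-B\int w\rho .
\]
\end{proposition}

\begin{proof}
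On the half space we define
\[
\omega=(1+|U|^2)^{-1/3},\qquad\Theta=\omega^{1/2}U,\qquad f=|\Theta|,\qquad f_0=f(\cdot,0).
\]
Thus $k^2=af_0^2$ and $w\rho=\frac a{4\pi}Gf_0^2$. Since $f\le|U|^{2/3}$, the bound \eqref{Ubound} shows that Lemma~\ref{oned} applies to $f(x,\cdot)$ for every $x$. We also have
\begin{equation}\label{psi}
(1+|U|^2)^{2/3}-1\le f^2 ,
\end{equation}
and hence $\rho=f_0^2(1+\rho)^{1/3}\le f_0^3+f_0^2$. It therefore suffices to show that
\begin{equation}\label{goal}
\frac a{4\pi}J\ge\int Gf_0^3-C\int Gf_0^2,\qquad\text{where }J:=\int\frac{G\,(\langle u,Tu\rangle-X)}{(1+\rho)^{1/3}},
\end{equation}
for some $a\le1$ that is bounded below by a universal constant.

\textit{Step I. A lower bound on $J$.} Let $\partial$ be any of the four partial derivatives. Split $\partial U=Y_\parallel+Y_\perp$, where $Y_\parallel$ is a real multiple of $U$ and $\langle Y_\perp,U\rangle=0$. With $\vartheta=|U|^2/(1+|U|^2)$ we have
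\begin{align*}
\langle\partial(\omega U),\partial U\rangle&=\omega\big(|Y_\perp|^2+(1-\tfrac23\vartheta)|Y_\parallel|^2\big),\\
|\partial\Theta|^2&=\omega\big(|Y_\perp|^2+(1-\tfrac13\vartheta)^2|Y_\parallel|^2\big).
\end{align*}
As $0\le\vartheta\le1$, it follows that
\begin{equation}\label{SV}
\langle\partial(\omega U),\partial U\rangle\ge\tfrac34|\partial\Theta|^2,\qquad\omega|\partial U|^2\le\tfrac94|\partial\Theta|^2 .
\end{equation}
We use \eqref{ext} with $\Phi=G\omega U$. The term in which the derivative falls on $G$ is $\nabla G\cdot\nabla\Psi$, with $\Psi=\frac34((1+|U|^2)^{2/3}-1)$. We integrate it by parts and use \eqref{scatt}, \eqref{psi} and \eqref{SV}. This gives
\[
\int\frac{G\langle u,Tu\rangle}{(1+\rho)^{1/3}}\ge\frac38\iint G\big(|\bn\Theta|^2-k^2f^2\big)\,dx\,d\lambda .
\]
For the exchange term we use Lemma~\ref{exch} with $\Phi=G^{1/2}\Theta$. Another integration by parts shows that
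\[
\iint|\bn\Phi|^2\,dx\,d\lambda=\iint G\big(|\bn\Theta|^2+\tfrac14g^2f^2-\tfrac12k^2f^2\big)\,dx\,d\lambda .
\]
With $A=\frac34-\theta=0.738$ we arrive at
\begin{equation}\label{Jlow}
J\ge\frac A2\iint G|\bn\Theta|^2\,dx\,d\lambda-\frac12\int G\,(0.744\,k^2+0.003\,g^2)\bar f^2-C\int Gf_0^2 .
\end{equation}

\textit{Step II. Large $m$.} For fixed $s$ we apply Lemma~\ref{wLT} to $U(\cdot,s)$ with $\chi^2=G\omega$. Here $\chi^2|U|^{10/3}\ge Gf^4$ and $|\nabla\chi||U|\le\chi(\frac12g|U|+\frac13|\nabla U|)$. By \eqref{SV} we obtain
\[
\int Gf^4\,dx\le C\int G\big(|\nabla\Theta|^2+g^2f^2\big)\,dx .
\]
Since also $|\partial_s\Theta|\ge|\partial_sf|$, inequality \eqref{Jlow} implies
\[
J\ge\int G\big(cE-C(k^2+g^2)\bar f^2-Cf_0^2\big).
\]
By \eqref{oned2}, Lemma~\ref{grad} and $\Xi(k)\le a^{3/2}\Xi(f_0)$, we get
\[
J\ge(c-Ca^{3/2})\int G\,\Xi(f_0)-C\int Gf_0^2 .
\]
We fix a universal $a\le1$ so small that $c_1:=\frac a{4\pi}(c-Ca^{3/2})>0$. If $m\ge1/c_1$, then $c_1\Xi(r)\ge r^3-r^2/c_1$ for all $r\ge0$. This proves \eqref{goal} for such $m$.

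\textit{Step III. The range $68\le m\le1/c_1$.} Now we keep only $|\partial_sf|^2$ from the gradient term in \eqref{Jlow}. By \eqref{oned1},
\[
J\ge\frac{Am}{6b}\int GF^3-2mb\int G\,(0.744\,k^2+0.003\,g^2)F-C(1+m^2)\int Gf_0^2 .
\]
The first integral is finite by \eqref{oned1}. We have $k^2\le aF^2$. By H\"older's inequality and Lemma~\ref{grad}, the second integral is at most
\[
(0.744+0.009\,c_0)\,a\int GF^3\le0.8\,a\int GF^3 .
\]
We choose $a=A/(19.2\,b^2)$, which lies between $0.7$ and $0.71$. Since $m$ is bounded by a universal constant and $b^{-3}=8\pi^2$, we find
\[
\frac a{4\pi}J\ge\frac a{4\pi}\cdot\frac{Am}{12b}\int GF^3-C\int Gf_0^2=\frac{\pi A^2m}{115.2}\int GF^3-C\int Gf_0^2 .
\]
Finally $68\pi A^2>116$ and $F\ge f_0$, so \eqref{goal} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainesti}]
We apply Proposition~\ref{mult} to $u_\eps$, and call the resulting functions $k_\eps,G_\eps,w_\eps$. By \eqref{scatt}, the Coulomb potential of $w_\eps\rho_\eps$ is $1-G_\eps\le1$. Hence
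\begin{align*}
\int w_\eps\rho_\eps(W_\eps+\mu)&=\int(1-G_\eps)\,d\nu-\int(1-G_\eps)\rho_\eps\\
&\le\frac{Z-N}q+\int G_\eps\rho_\eps+o(1).
\end{align*}
On the other hand, $\tau_\eps\ge0$, Lemma~\ref{moll} and Proposition~\ref{mult} give
\[
\int w_\eps\rho_\eps W_\eps\ge\int G_\eps\rho_\eps-B\int w_\eps\rho_\eps-o(1).
\]
Together these yield
\begin{equation}\label{key}
\frac{N-Z}q\le(B-\mu)\int w_\eps\rho_\eps+o(1).
\end{equation}
By \eqref{scatt}, the minimality of $G_\eps$ and $k_\eps^2\le\rho_\eps$,
\begin{equation}\label{cap}
4\pi\int w_\eps\rho_\eps=\int\big(|\nabla G_\eps|^2+k_\eps^2G_\eps^2\big)\le\int\big(|\nabla\zeta|^2+\zeta^2\rho_\eps\big).
\end{equation}
We use $\mu\ge0$, let $\eps\to0$ and return to the original units.
\end{proof}

\section{The exterior part}\label{secext}

In this section $u$ is the rescaled minimizer, and we assume \eqref{hyp} unless otherwise stated. We first bound the potential and the density at unit distance from the nuclei. Then we count the electrons outside.

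\subsection{A local estimate}

\begin{lemma}\label{local}
If $\operatorname{dist}(x_0,\supp\nu)\ge3$, then $\int_{|x-x_0|<1}(\bar\rho+W_+^2)\le C$.
\end{lemma}

\begin{proof}
Let $B_t$ be the ball of radius $t$ around $x_0$, and put $I(t)=1+\int_{B_t}(\bar\rho+W_+^2)$. In $B_3$ we have $W\in H^1_{\rm loc}$ and $\Delta W=4\pi\rho$. In particular $I(2)<\infty$.

Let $1\le t<t+2d\le2$. Choose $0\le\chi\le1$ with $\chi=1$ on $B_{t+d}$, $\supp\chi\subset B_{t+2d}$ and $|\nabla\chi|\le C/d$. By \eqref{IMS} for $u_\eps$, Lemma~\ref{moll} and weak lower semicontinuity,
\[
\mathcal T(\chi)+\int\chi^2\tau\le\frac12\int|\nabla\chi|^2\bar\rho+\int\chi^2(W\rho+X)<\infty .
\]
The potential term satisfies
\[
4\pi\int\chi^2W_+\rho=-\int\nabla(\chi^2W_+)\cdot\nabla W\le\int|\nabla\chi|^2W_+^2 .
\]
An integration by parts in $s$ gives $\rho=\bar\rho-m^{-1}\int\langle U,\partial_sU\rangle\,d\lambda$. Hence, by Lemma~\ref{exch} and the Schwarz inequality, $\int\chi^2X\le\frac12\mathcal T(\chi)+C\int\chi^2\bar\rho$. Altogether
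\begin{equation}\label{loc1}
\mathcal T(\chi)+\int\chi^2\tau\le Cd^{-2}I(t+2d).
\end{equation}

We bound both terms on the left from below. By \eqref{LT} for each $s$ and H\"older's inequality,
\begin{equation}\label{loc2}
\mathcal T(\chi)\ge c\Big(\int_{B_t}\bar\rho\Big)^{5/3}.
\end{equation}
Let $\xi_d\in C_0^\infty(|x|<d)$ be real, radial and normalized, with $\|\nabla\xi_d\|_2\le C/d$. We insert the coherent state $\xi_d(x-y)e^{ip\cdot x}$, with $y\in B_t$ and $p\in\R^3$, into \eqref{aufbau}. Since $W$ is subharmonic in $B_3$ and $T\le-\frac12\Delta$, the right side of \eqref{aufbau} is at least $(W(y)-Cd^{-2}-\frac12p^2)_+$. Integrating over $p$ and $y$, we find by Plancherel's theorem
\begin{equation}\label{loc3}
\int\chi^2\tau\ge c\int_{B_t}(W-Cd^{-2})_+^{5/2}\ge c\Big(\int_{B_t}W_+^2\Big)^{5/4}-Cd^{-5}.
\end{equation}
From \eqref{loc1}--\eqref{loc3} we get $I(t)\le(Cd^{-5}I(t+2d))^{4/5}$. We iterate this along $t=2-2^{-n}$, $n\ge0$. Since $I(2)<\infty$, we obtain $I(1)\le C$.
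\end{proof}

\subsection{The exterior integral of the density}

Given points $R_j$ and numbers $r_j\ge1$, we put
\[
\phi=\sum_jr_j|x-R_j|^{-1},\qquad L=\sum_jr_j .
\]
Then $|\nabla\phi|\le\phi^2$, so $1/\phi$ is Lipschitz with constant $1$. Also $\int_{\{\phi<1\}}|\nabla\phi|^2=4\pi L$. Let $\eta$ be either $\min\{1,(2-24\phi)_+\}$ or the constant $1$. For $0<\delta\le1/24$ we define
\[
w=\frac{\eta^2}{\phi+\delta},\qquad n=\int\eta^2\rho,\qquad n_j=\int\frac{w\rho}{|x-R_j|}.
\]
Note that $\sum_jr_jn_j$ increases to $n$ as $\delta\searrow0$. Let $P(x,y)=\rho(x)\rho(y)-|u(x)u(y)^*|^2\ge0$, and let $S$ be the closure of the set $\{0<\eta<1\}$. The next lemma is Lieb's argument \cite{L} with a cut-off. It does not require \eqref{hyp}.

\begin{lemma}\label{lieb}
If $wV$ is bounded, then
\begin{multline*}
\frac12\sum_jr_jn_j^2\le\frac n2+\int w\rho\,(V-\mu)\\
-\iint w(x)\big(1-\eta(y)^2\big)\frac{P(x,y)}{|x-y|}\,dx\,dy+C\int_S|\nabla\phi|^2\bar\rho .
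\end{multline*}
\end{lemma}

\begin{proof}
Since $\phi+\delta$ is positive and superharmonic, we have the Hardy inequality $-\Delta\ge\frac14|\nabla\phi|^2(\phi+\delta)^{-2}$. We use it in \eqref{IMS} for $u_\eps$ with $\chi=w^{1/2}$. (If $\eta\equiv1$, then $w$ is Lipschitz and $|\nabla\chi|^2\le\phi/4$, so \eqref{IMS} is still valid.) Outside $S$ the Hardy term cancels $|\nabla\chi|^2$ exactly, and on $S$ we have $|\nabla\chi|\le C|\nabla\phi|$. By Lemma~\ref{moll} it follows that
\[
-C\int_S|\nabla\phi|^2\bar\rho\le\int w(W\rho+X)=\int w\rho\,(V-\mu)-\iint w(x)\frac{P(x,y)}{|x-y|}.
\]
In the last integral we insert $1=(1-\eta(y)^2)+\eta(y)^2$. By symmetry and the triangle inequality,
\begin{align*}
\iint w(x)\eta(y)^2\frac{P(x,y)}{|x-y|}&\ge\frac12\iint w(x)w(y)\frac{\phi(x)+\phi(y)}{|x-y|}P(x,y)\\
&\ge\frac12\iint\sum_j\frac{r_j\,w(x)w(y)}{|x-R_j||y-R_j|}\,P(x,y).
\end{align*}
The sum in the last line is at most $\eta(x)^2$, because $w(y)\le|y-R_j|$. Also $\int|u(x)u(y)^*|^2dy\le\rho(x)$ by \eqref{pauli}. Hence the last line is at least $\frac12\sum_jr_jn_j^2-\frac n2$.
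\end{proof}

\begin{proof}[Proof of Theorem~\ref{exterior}]
We apply Lemma~\ref{lieb} with $\eta=\min\{1,(2-24\phi)_+\}$, and we show that $n\le CL$. Every point of the set
\[
\mathcal D=\{x:|x-R_j|\ge r_j\text{ for all }j\}
\]
has distance at least $4$ from $\supp\nu$. The unit neighborhood of $\supp\eta$ is contained in $\{\phi<1\}\subset\mathcal D$.

\textit{The localization error.} The function $|\nabla\phi|^2$ is subharmonic away from the $R_j$, so it is bounded by its means over unit balls. By Fubini's theorem and Lemma~\ref{local},
\[
\int_S|\nabla\phi|^2\bar\rho\le C\int_{\{\phi<1\}}|\nabla\phi|^2\le CL .
\]

\textit{Screening.} Let $v$ be the Coulomb potential of a unit charge spread uniformly over the unit ball. Then $v\le\min\{3/2,|x|^{-1}\}$. Since $P\ge0$, we may replace $|x-y|^{-1}$ by $v(x-y)$ in Lemma~\ref{lieb}. If $\eta(y)<1$, then $1/\phi(x)\le24+|x-y|$, and so $w(x)v(x-y)\le C\eta(x)^2$. By \eqref{pauli}, the exchange part of $P$ therefore contributes at most $Cn$. We are left with
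\begin{equation}\label{scr}
\frac12\sum_jr_jn_j^2\le C(n+L)+\int w\rho\,\Phi,\qquad\Phi:=V-\mu-\big((1-\eta^2)\rho\big)*v .
\end{equation}

For $x\in\mathcal D$, the number $(V-\mu-\rho*v)(x)$ is the mean of $W$ over the unit ball around $x$. By Lemma~\ref{local} it is at most $C$. Let now $x\in\mathcal D$ with $|x-R_j|=r_j$. For $y\in\supp\eta$ we have $|x-y|\ge\frac12|y-R_j|$ and $\phi(y)+\delta\le\frac18$. Thus
\[
\Phi(x)\le C+2\int\frac{\eta^2\rho}{|y-R_j|}\,dy\le C+\frac{n_j}4 .
\]
The function $\Phi$ is continuous on $\mathcal D$, subharmonic in its interior, and tends to $-\mu\le0$ at infinity. By the maximum principle,
\[
\Phi(x)\le\sum_j\frac{r_j}{|x-R_j|}\Big(C+\frac{n_j}4\Big)\qquad\text{on }\mathcal D .
\]
Hence $\int w\rho\,\Phi\le Cn+\frac14\sum_jr_jn_j^2$, and \eqref{scr} gives $\sum_jr_jn_j^2\le C(n+L)$. We use the Schwarz inequality and let $\delta\to0$. This gives $n^2\le CL(n+L)$, and so $n\le CL$. In the original units this implies the claim.
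\end{proof}

\section{Proofs of Theorems~\ref{charge}, \ref{point}, \ref{ion} and \ref{largealpha}}

\begin{proof}[Proof of Theorem~\ref{charge}]
With $\phi$ and $r_j$ as in Theorem~\ref{exterior}, we take $\zeta=\min\{1,(2-48\phi)_+\}$ in Theorem~\ref{mainesti}. Then $\int|\nabla\zeta|^2\le C\sum_jr_j$, and $\zeta$ is supported in $\{\phi\le1/24\}$. By Theorem~\ref{exterior}, $N-Z\le Cq^2\sum_j(\ell_j+4/q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{point}]
If \eqref{hyp} holds, this is Theorem~\ref{charge} with $\ell_j=0$. Otherwise $q\alpha>1/136$, and the rescaled charges satisfy $z_j/q<87$. We use Lemma~\ref{lieb} with $\eta\equiv1$ and $r_j=87$, so that $V\le\phi$. It gives $\sum_jr_jn_j^2\le3n$. Letting $\delta\to0$ we find $n\le3L$, that is, $N\le261\,qM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ion}]
We have $\liminf_{\eps\to0}\int w_\eps\rho_\eps>0$. Otherwise, by the identity in \eqref{cap} and Sobolev's inequality, $G_\eps\to1$ a.e.\ along a subsequence, and Fatou's lemma gives $\rho=0$. For $N\ge Z$, inequality \eqref{key} therefore implies $\mu\le B$. This means $|\eps_N|\le Bq^2$, and the claim follows from Lemma~\ref{euler}.
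\end{proof}

\subsection{Large coupling}

From now on we use the original units, and $V$ is bounded. We shall also need the massless model, in which $T_\alpha$ is replaced by $|p|/\alpha$. Lemma~\ref{euler} holds for it with the same proof. We extend the functionals to finite rank operators $0\le\gamma\le1$ by the same formula. The following facts go back to \cite{Lvar,LS}.

\begin{lemma}\label{bind}
The following holds in both models.
\begin{enumerate}
\item If $0\le\gamma\le1$ has rank $n$, then its energy is an average of energies of Slater determinants with at most $n$ electrons, and the average number of electrons is $\Tr\gamma$.
\item If $E^\HF(N)<E^\HF(N-1)$, then $E^\HF(N)$ is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
The energy is an affine function of each eigenvalue of $\gamma$. We obtain (1) by occupying the eigenfunctions independently, with the eigenvalues as probabilities.

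For (2), the orbitals of a minimizing sequence converge along a subsequence, weakly in $H^{1/2}$, in $L^2_{\rm loc}$ and a.e. The limits define an operator $0\le\gamma\le1$ of rank at most $N$. The attraction converges because $V$ is bounded and vanishes at infinity. The other two terms are lower semicontinuous. So the energy of $\gamma$ is at most $E^\HF(N)$, and by (1) $\gamma$ is a projection of rank $N$.
\end{proof}

\begin{remark}
For bounded $V$, minimizers of $\mathcal E^\HF$ exist for all $N<Z+1$, however large $Z$ is. Indeed, to a minimizer with $N-1$ electrons one can add a radial orbital supported in $R<|x|<2R$, with kinetic energy $O(R^{-2})$. By Newton's theorem its potential energy is at most $-(Z-N+1)/(2R)$ for large $R$. Lemma~\ref{bind} and induction give the claim.
\end{remark}

Fix a real, radial, normalized $\psi\in C_0^\infty(|x|<1)$. Let $\mathcal E_0$ and $E_0(n)$ be the massless functional and energies for the nuclear density $\nu_0=z\psi^2$.

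\begin{lemma}\label{cluster}
Let $\alpha>2/\pi$ or $q\alpha\ge C_0$, with $C_0$ a large universal constant. Then there are $z,\eta,\varsigma>0$ and a finite rank projection $\gamma_0$ with orbitals in $C_0^\infty$ such that
\begin{equation}\label{line}
E_0(n)\ge\mathcal E_0(\gamma_0)+\varsigma\big((1+2\eta)z-n\big)\qquad\text{for all }n\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\textit{The case $\alpha>2/\pi$.} Choose $z$ and $\eta$ with $z\alpha>2/\pi$ and $(1+2\eta)z<1$. The constant in Kato's inequality is sharp, and $C_0^\infty(\R^3\setminus\{0\})$ is dense in $H^{1/2}$. By scaling, $E_0(1)<0$. Since $E_0(n)\ge nE_0(1)$, we may take $\varsigma=-E_0(1)$ and $\gamma_0$ of rank one with $\mathcal E_0(\gamma_0)\le(1+2\eta)zE_0(1)$.

\textit{The case $\alpha\le2/\pi$.} Let $\Lambda\ge1$ and assume $q\alpha\ge2\Lambda$. Put $z=\Lambda/\alpha$ and $n_0=\lfloor z\rfloor$, so that $n_0+1\le q$. By Kato's inequality the exchange energy is at most $\frac\pi4\Tr[|p|\gamma]$. Hence
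\begin{equation}\label{coerc}
\mathcal E_0(\gamma)\ge\frac1{2\alpha}\Tr[|p|\gamma]+D(\rho_\gamma-\nu_0)-D(\nu_0),
\end{equation}
and $E_*:=\inf_nE_0(n)$ is finite. We claim that
\begin{equation}\label{over}
E_0(n_0+1)<E_0(n_0)
\end{equation}
if $\Lambda$ is a sufficiently large universal constant. Granting this, we put $\varsigma=(E_0(n_0)-E_*)/(n_0+1)>0$. Then $E_0(n)\ge E_*+\varsigma(n_0+1-n)$ for all $n$. We obtain \eqref{line}, with $C_0=2\Lambda$, by choosing $\eta$ with $(1+2\eta)z<n_0+1$ and $\gamma_0$ with energy close to $E_*$.

Suppose that \eqref{over} fails along a sequence of parameters $(\Lambda,\alpha,q)$ with $\Lambda\to\infty$. Let $n\le n_0$ be the least integer with $E_0(n)=E_0(n_0+1)$. By Lemma~\ref{bind} there is a minimizer $\gamma$ with $n$ electrons. Let $\rho$ be its density and $\varphi=(\nu_0-\rho)*|x|^{-1}$.

As a trial operator we occupy $\psi$ in $n_0+1$ spin states, each with weight $z/(n_0+1)$. By Lemma~\ref{bind} this gives $E_0(n_0+1)\le Cz/\alpha-D(\nu_0)$. With \eqref{coerc} we find $\Tr[|p|\gamma]\le Cz$ and $D(\rho/z-\psi^2)\le C/\Lambda$. Since $\int\rho\le z$, it follows that
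\begin{equation}\label{tight}
n/z\to1\qquad\text{and}\qquad\int_{|x|\ge2}\rho=o(z).
\end{equation}

As $E_0(n+1)=E_0(n)$, we have $h_\gamma\ge0$ on the orthogonal complement of the orbitals. Since $n<q$, every scalar function can be given a spin that puts it in this complement. Therefore $\alpha\varphi\le|p|$ as forms. For $|x|>1$ the function $\varphi$ is subharmonic, so $\alpha\varphi\le C$ for $|x|\ge2$. By Newton's theorem and $n\le z$, its means over the spheres $|x|=r>1$ are non-negative. Thus $\alpha\varphi$ stays bounded in $L^1_{\rm loc}(|x|>2)$. Being subharmonic, it also stays bounded in $L^2_{\rm loc}(|x|>2)$.

The inequality $\alpha\varphi\le|p|$ gives $0\ge\eps_i\ge-(u_i,\mathcal K_\gamma u_i)$, and so $\sum_i|\eps_i|\le C_1z$ with $C_1$ universal. The set $I=\{i:|\eps_i|\le2C_1\}$ has at least $n-z/2$ elements. On $L^2(\R^3)$ consider
\[
\Gamma=z^{-1}\sum_{i\in I}\sum_{\sigma=1}^q|u_i(\cdot,\sigma)\rangle\langle u_i(\cdot,\sigma)| .
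\]
We have $\frac12-o(1)\le\Tr\Gamma\le1$ and $\Tr[|p|\Gamma]\le C$. By \eqref{tight} and Rellich's theorem, a subsequence converges in trace norm to an operator $\Gamma_\infty\ne0$ whose density is supported in $|x|\le2$.

Let $\xi\in C_0^\infty(|x|>2)$. We use the equation $|p|u_i=\alpha(\varphi+\eps_i+\mathcal K_\gamma)u_i$. By the Schwarz inequality, and Bessel's inequality for the exchange term,
\[
(|p|\xi,\Gamma|p|\xi)\le C\Big(\|\alpha\varphi\xi\|_2^2+\|\xi\|_2^2+\sup_y\int\frac{|\xi(x)|^2}{|x-y|^2}\,dx\Big)\frac1z\int_{\supp\xi}\rho\longrightarrow0 .
\]
Hence there is a function $v\ne0$ in the range of $\Gamma_\infty$ such that both $v$ and $|p|v$ have compact support. Then $\hat v(p)$ and $|p|\hat v(p)$ are both real analytic. This is impossible on a line through the origin on which $\hat v\not\equiv0$ (the anti-locality of $|p|$, see \cite{SG}). The contradiction proves \eqref{over}.
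\end{proof}

\begin{proof}[Proof of Theorem~\ref{largealpha}]
We use the objects from Lemma~\ref{cluster}. Fix $M$ distinct points $R_j$ in the open unit ball, and for small $\delta>0$ let
\[
\nu(x)=\sum_{j=1}^M\delta^{-3}\nu_0\big((x-R_j)/\delta\big),\qquad Z=Mz .
\]
Below, $O(1)$ refers to $\delta\to0$ with all other parameters fixed. We place a scaled copy of $\gamma_0$ at each $R_j$. Since $T_\alpha\le|p|/\alpha$, this gives
\[
\inf_NE^\HF(N)\le\delta^{-1}M\mathcal E_0(\gamma_0)+O(1).
\]

Let $N_1=\lfloor(1+\eta)Z\rfloor$. Choose a smooth partition $\sum_{j=0}^M\chi_j^2=1$, independent of $\delta$, such that for $j\ge1$ the function $\chi_j$ has compact support and equals $1$ near $R_j$. The localization error for $|p|$ is a bounded operator \cite{LY}, and $T_\alpha\ge|p|/\alpha-\alpha^{-2}$. We drop the repulsion between different regions, and we apply \eqref{line} and Lemma~\ref{bind}(1) to each $\chi_j\gamma\chi_j$, $j\ge1$, after scaling. This gives
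\begin{align*}
E^\HF(N_1)&\ge\delta^{-1}\big[M\mathcal E_0(\gamma_0)+\varsigma((1+2\eta)Z-N_1)\big]-O(1)\\
&\ge\delta^{-1}\big[M\mathcal E_0(\gamma_0)+\varsigma\eta Z\big]-O(1).
\end{align*}
For small $\delta$ there is therefore a least $N$ with $E^\HF(N)<E^\HF(N_1)$. It satisfies $N>(1+\eta)Z$, and by Lemma~\ref{bind}(2) a minimizer with $N$ electrons exists. Since $M$ is arbitrary, the proof is complete.
\end{proof}

\appendix
\section{Technical lemmas}\label{tech}

\begin{proof}[Proof of Lemma~\ref{moll}]
Let $\mathcal N(u)$ be the sum of the two terms in \eqref{EL} that are cubic in $u$. Mollifying \eqref{EL} gives $\mathcal R_\eps=\langle u_\eps,A_\eps+B_\eps\rangle$, where
\[
A_\eps=j_\eps*(Vu)-Vu_\eps,\qquad B_\eps=j_\eps*\mathcal N(u)-\mathcal N(u_\eps).
\]
We have $u_\eps\to u$ in $L^2\cap L^{12/5}$. By the Hardy-Littlewood-Sobolev inequality, $\mathcal N$ is continuous from $L^{12/5}$ to $L^{12/7}$. Hence $B_\eps\to0$ in $L^{12/7}$, and $\int|u_\eps||B_\eps|\to0$.

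Since $V\in L^{12/5}+L^\infty$, we have $A_\eps\to0$ in $L^{6/5}+L^2$ and a.e. The functions $(1+\rho_\eps)^{-1/3}|u_\eps|\le\min\{|u_\eps|,|u_\eps|^{1/3}\}$ are bounded in $L^6\cap L^2$. This proves the first limit.

From $j_\eps*|x|^{-2}\le C|x|^{-2}$ and Minkowski's inequality we get $j_\eps*V^2\le CV^2$. The Schwarz inequality then gives $(1+V)^{-1}|u_\eps||A_\eps|\le Cj_\eps*\rho$. The right side converges in $L^1$, so the second limit follows by dominated convergence. The last assertion follows from it, since $(1+V)^{-1}(W_\eps\rho_\eps+X_\eps-\tau_\eps)$ converges in $L^1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{oned}]
Put $y=e^{-ms}f$; we may assume $F>0$. Then
\[
\bar f^2=2m\int y^2\,ds\le2m\int\min\{F,b/s\}^2\,ds=4mbF.
\]
An integration by parts gives
\begin{equation}\label{ibp}
\int f'^2\,d\lambda=2m\int y'^2\,ds+m^2\bar f^2-2m^2f(0)^2 .
\end{equation}
For \eqref{oned1} it remains to show that $\int y'^2\,ds\ge F^3/(6b)$. Shifting the maximum point of $y$ to the origin preserves the bound $y\le b/s$, so we may assume $y(0)=F$. Let $s_1=2b/F$ and $\xi(s)=b/\max\{s,s_1\}^2$. Since $\xi'\le0$,
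\begin{align*}
\int y'^2\ge-2\int\xi y'-\int\xi^2&=2\xi(0)F+2\int\xi'y-\int\xi^2\\
&\ge\frac{2bF}{s_1^2}-\frac{4b^2}{3s_1^3}-\frac{4b^2}{3s_1^3}=\frac{F^3}{6b}.
\end{align*}

For \eqref{oned2}, note that $\bar f^2\le E^{1/2}$. The identity \eqref{ibp} for $f-f(0)$ gives $m^2\int(f-f(0))^2\,d\lambda\le E$. Thus $f(0)\le E^{1/4}+E^{1/2}/m$.

If $E\le m^4$, then $f(0)^4\le16E$ and $\bar f^2\le m^{2/3}E^{1/3}$. If $E\ge m^4$, then $f(0)\le2E^{1/2}/m$, and \eqref{oned1} gives $mF^3\le27bE$. Hence $mf(0)^3\le16E$ and $\bar f^2\le2m^{2/3}E^{1/3}$. In both cases
\[
\Xi(f(0))\le16E\qquad\text{and}\qquad\bar f^2\le2\min\{E^{1/2},m^{2/3}E^{1/3}\}.
\]
Young's inequality completes the proof.
\end{proof}

\end{document}
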